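\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\hol}{\mathrm{hol}}

\begin{document}
\title[Rank-Crank type PDEs]{Rank-Crank type PDEs\\ and\\ Liouville's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Dixit and Garvan deduced a Rank-Crank type PDE for each Appell function
of odd level from a multivariable Lambert series identity. We give a short
proof of their theorem, with their exact operator and their recurrences for
its coefficients. Completing a square shows how the heat operator acts on the
poles of the Appell function, and Liouville's theorem then gives the PDE in
closed form. One finite difference identifies this form with theirs. The proof
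needs no Lambert series identity, no two-variable Appell function, and no
transformation law of any Appell function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1944 F.~J.~Dyson \cite{Dy} proposed to explain Ramanujan's partition
congruences modulo $5$ and $7$ by a statistic he called the rank.
A.~O.~L.~Atkin and H.~P.~F.~Swinnerton-Dyer \cite{AS} proved him right, and
G.~E.~Andrews and F.~G.~Garvan \cite{AnG} later found the crank, which also
accounts for the modulus $11$. For $0<\abs q<1$ write
\[
(x)_\infty:=\prod_{n\ge0}(1-xq^n),\qquad
[x]_\infty:=(x)_\infty(q/x)_\infty,\qquad
\delta_z:=z\frac{\partial}{\partial z},\qquad
\delta_q:=q\frac{\partial}{\partial q}.
\]
The crank generating function, divided by $1-z$, is
$C^*(z,q):=(q)_\infty/[z]_\infty$. We fix an integer $m\ge1$, put $k:=2m+1$,
and define the level $k$ Appell function and its heat operator by
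\begin{equation}\label{eq:defs}
\Sigma:=\Sigma^{(k)}(z,q)
:=\sum_{n=-\infty}^{\infty}\frac{(-1)^nq^{kn(n+1)/2}}{1-zq^n},
\qquad
H:=k\delta_z+2k\delta_q+\delta_z^2.
\end{equation}
In a polynomial in $H$ the coefficients, which may depend on $q$, always stand
on the left. We also need the Eisenstein series
\[
G_{2i}:=-\frac{B_{2i}}{4i}+\Phi_{2i-1},\qquad
\Phi_{2i-1}:=\sum_{n,d\ge1}d^{2i-1}q^{nd},
\]
where $B_{2i}$ is a Bernoulli number.

The rank generating function is essentially $\Sigma^{(3)}$, and the Rank-Crank
PDE of Atkin and Garvan \cite{AG} is equivalent to
\begin{equation}\label{eq:AG}
(H+2+6\Phi_1)\,\Sigma^{(3)}(z,q)=2\,C^*(z,q)^3(q)_\infty^3 .
\end{equation}
Garvan conjectured an analogue of level $5$, and S.~Zwegers \cite{Zw} proved
one for every odd level. These equations have recently been applied to
$k$-rank moments by K.~Rausch \cite{Ra} and by S.~Jin and S.~Jo \cite{JJ}.
We know of three approaches to them.

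Zwegers computes the defect in the transformation of $\Sigma$ under
$z\mapsto qz$. He removes it by means of a modular differential equation for a
vector of theta series, which he constructs by evaluating a Wronskian. He is
left with an elliptic function without poles.

S.~H.~Chan, A.~Dixit and Garvan \cite{CDG} start from Chan's Lambert series
identity \cite{Ch}, which has $m$ extra parameters. They specialize the
parameters to powers of a variable $\zeta$ and differentiate $2m$ times at
$\zeta=1$. A separate theorem \cite[Theorem~4.1]{CDG} turns the
$\zeta$-derivatives of two-variable Appell functions into polynomials in $H$.
The outcome is their main theorem \cite[Theorem~4.4]{CDG}, a PDE with
recursively given coefficients.

K.~Bringmann, T.~Creutzig and L.~Rolen \cite[Theorem~1.3]{BCR} expand any power
of $C^*$ in derivatives of a two-variable Appell function with respect to its
auxiliary variable, and they identify the coefficients as Laurent
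coefficients. Bringmann, Rolen and Zwegers \cite[Theorem~1.1]{BRZ} prove a
general form of this expansion by using the elliptic transformation law of the
two-variable function and integrating round a period parallelogram. This is
the shortest earlier argument we know. To pass from it to the theorem of
\cite{CDG}, one must still convert the auxiliary derivatives into powers of
$H$, and then match the operators.

Our purpose is to prove the theorem of Chan, Dixit and Garvan in full, working
with $\Sigma$ alone. Their theorem and its corollary are
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below. All we use about
$\Sigma$ is its poles and a trivial bound, both visible in \eqref{eq:defs}.

The closed form in Theorem~\ref{thm:closed} is what \cite[Theorem~1.3]{BCR}
becomes after the conversion just mentioned, so we claim only the proof and not
the formula. The compatibility of the heat operator with $z\mapsto qz$, and its
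effect on the leading term of the pole at $z=1$, are used in \cite{Zw}.
Matching all the poles and bounding the difference is the classical method of
partial fractions, and partial fractions are also the tool of \cite{Ch}. The
point here is that this method applies directly to the PDE.

Section~\ref{sec:liouville} proves the closed form, and
Section~\ref{sec:higher} deduces the main theorem from it.
Section~\ref{sec:conclusion}, which is not needed for that purpose, recovers
Zwegers's version by the same argument.

\section{A closed form through Liouville's theorem}\label{sec:liouville}

Let $\phi(z):=(q)_\infty C^*(z,q)=(q)_\infty^2/[z]_\infty$. For $z\ne0$, the
only poles of $\phi$ and $\Sigma$ are at the integer powers of $q$. The product
gives $\phi(qz)=-z\phi(z)$, and hence
\begin{equation}\label{eq:shift}
\phi(wq^{-n})=(-1)^nq^{n(n+1)/2}w^{-n}\phi(w)\qquad(n\in\mathbb Z).
\end{equation}
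The behaviour of $\phi$ near $z=1$ is recorded by the even function
\begin{equation}\label{eq:U}
U(t):=-te^{t/2}\phi(e^t)
=\frac{t/2}{\sinh(t/2)}\prod_{n\ge1}\frac{(1-q^n)^2}{(1-e^tq^n)(1-e^{-t}q^n)}.
\end{equation}
For small $t$, the two factors on the right have logarithms
$-\sum_{i\ge1}\frac{B_{2i}}{2i}\frac{t^{2i}}{(2i)!}$ and
$\sum_{n,d\ge1}(e^{dt}+e^{-dt}-2)q^{nd}/d$. This gives the familiar expansion
\begin{equation}\label{eq:Uexp}
U(t)=\exp\Bigl(2\sum_{i\ge1}G_{2i}\frac{t^{2i}}{(2i)!}\Bigr).
\end{equation}

We first observe that a PDE of the kind we want can be checked at the poles.

\begin{lemma}\label{lem:liouville}
Let $\mathcal D$ be a polynomial in $\delta_z$ and $\delta_q$ whose
coefficients depend only on $q$. If $\mathcal D\Sigma-\phi^k$ has no poles in
$z\ne0$, then it is zero.
\end{lemma}

\begin{proof}
Put $y_n:=1/(1-zq^n)$. Then $\delta_zy_n=y_n^2-y_n$ and
$\delta_qy_n=n(y_n^2-y_n)$. The series for $\Sigma$ converges locally uniformly
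away from its poles, so termwise differentiation gives
\[
\mathcal D\Sigma=\sum_{n=-\infty}^\infty(-1)^nq^{kn(n+1)/2}\,y_nR(n,y_n)
\]
for a polynomial $R$ whose coefficients depend only on $q$.

Fix $q$, and for $N\in\mathbb Z$ let $\Gamma_N$ be the circle
$\abs z=\abs q^{1/2-N}$. On all these circles
$\abs{y_n}\le(1-\abs q^{1/2})^{-1}$, and each $y_n$ tends to $0$ as
$z\to\infty$. By \eqref{eq:shift},
$\max_{\Gamma_N}\abs\phi=\abs q^{N^2/2}\max_{\Gamma_0}\abs\phi$. Hence
$\max_{\Gamma_N}\abs{\mathcal D\Sigma-\phi^k}$ is bounded in $N$, and by
dominated convergence it tends to $0$ as $N\to+\infty$. By the maximum
principle $\mathcal D\Sigma-\phi^k$ is bounded on $z\neq0$. By Liouville's
theorem it is constant, and the constant is $0$.
\end{proof}

\begin{theorem}\label{thm:closed}
Write $U(t)^k=\sum_{i\ge0}b_it^{2i}$, and put
\begin{equation}\label{eq:Q}
Q(x):=\sum_{j=0}^m\frac{b_{m-j}}{(2j)!}\Bigl(x+\frac{k^2}4\Bigr)^j .
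\end{equation}
Then $Q(H)\,\Sigma^{(k)}(z,q)=C^*(z,q)^k(q)_\infty^k$.
\end{theorem}

\begin{proof}
Fix $n\in\mathbb Z$. Near the pole $z=q^{-n}$ we use coordinates $(t,q)$, where
$zq^n=e^t$, and we write $\hol$ for any function holomorphic in $(t,q)$ near
$t=0$. Let
\[
\mu:=(-1)^{n+1}q^{kn(n+1)/2}e^{-k(n+1/2)t}.
\]
Only the $n$-th term of $\Sigma$ is singular at $t=0$. From this, and from
\eqref{eq:shift} and \eqref{eq:U} with $k$ odd, we have
\begin{equation}\label{eq:local}
\Sigma=\mu\Bigl(\frac1t+\hol\Bigr),\qquad
\phi^k=\mu\,\frac{U(t)^k}{t^k}
=\mu\Bigl(\sum_{j=0}^m\frac{b_{m-j}}{t^{2j+1}}+\hol\Bigr).
\end{equation}
In the new coordinates $\delta_z$ becomes $\partial_t$ and $\delta_q$ becomes
$q\partial_q+n\partial_t$. Completing the square,
\begin{equation}\label{eq:square}
\begin{split}
H+\tfrac14k^2
&=\bigl(\partial_t+k(n+\tfrac12)\bigr)^2
 +2k\bigl(q\partial_q-\tfrac12kn(n+1)\bigr)\\
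&=\mu\circ(\partial_t^2+2kq\partial_q)\circ\mu^{-1}.
\end{split}
\end{equation}
Since $q\partial_q$ annihilates every power of $t$, it follows that
\[
(H+\tfrac14k^2)^j\,\Sigma=\mu\Bigl(\frac{(2j)!}{t^{2j+1}}+\hol\Bigr)
\qquad(j\ge0).
\]
Comparing with \eqref{eq:local}, we see that $Q(H)\Sigma-\phi^k$ has no pole at
$z=q^{-n}$. As $n$ was arbitrary, Lemma~\ref{lem:liouville} applies.
\end{proof}

\section{The higher order PDEs of Chan, Dixit and Garvan}\label{sec:higher}

\subsection{The idea}
The operator of \cite{CDG} is built from the following objects. For a function
$f$ of $\zeta$ let
\[
D_a(f):=\Bigl(\zeta\frac{\partial}{\partial\zeta}\Bigr)^af\,\Big|_{\zeta=1}
=\frac{\partial^a}{\partial t^a}f(e^t)\Big|_{t=0}.
\]
Define
\begin{gather*}
F_{0,m}(\zeta):=\zeta^m\frac{[\zeta^{m+1}]_\infty}{[\zeta^m]_\infty},\qquad
F_{j,m}(\zeta):=\prod_{r=1}^j
\frac{[\zeta^{-(m-r)}]_\infty}{[\zeta^{m+r+1}]_\infty}\quad(1\le j\le m-1),\\
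P_{k,0}(x):=2,\qquad
P_{k,\ell}(x):=\sum_{i=0}^{\lfloor\ell/2\rfloor}
\frac{\ell\,(\ell-i-1)!}{(\ell-2i)!\,i!}\,x^ik^{\ell-2i}\quad(\ell\ge1).
\end{gather*}
(The value $P_{k,0}=2$ is the one used in \cite[Section~4.7]{CDG}, where our
$H$ is written $\mathcal H_k^*$.) We shall see that the $F_{j,m}$ are ratios of
deformed binomial coefficients. The operator therefore comes from a $2m$-th
finite difference, whose leading term is a multiple of $Q$.

\subsection{The terms $F_{j,m}$}
By \eqref{eq:U} we have $[e^t]_\infty=-(q)_\infty^2\,te^{t/2}/U(t)$. Hence
\begin{equation}\label{eq:F}
F_{0,m}(e^t)=-\frac{e^{kt/2}}{\rho_0},\qquad
F_{j,m}(e^t)=e^{-jkt/2}\rho_1\cdots\rho_j\quad(1\le j\le m-1),
\end{equation}
where
\[
\rho_r:=-\frac{m-r}{m+r+1}\cdot\frac{U((m+r+1)t)}{U((m-r)t)}
\qquad(0\le r\le m-1).
\]
At $t=0$ this gives the initial values
\begin{equation}\label{eq:init}
D_0(F_{0,m})=\frac{m+1}m,\qquad
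D_0(F_{j,m})=(-1)^j\prod_{r=1}^j\frac{m-r}{m+r+1}.
\end{equation}
The logarithmic derivatives of the functions \eqref{eq:F} are read off from
\eqref{eq:Uexp}. Differentiating $F'=(F'/F)\,F$ a further $a-1$ times at $t=0$,
we get for $a\ge1$ and $1\le j\le m-1$
\begin{align}
D_a(F_{0,m})&=\frac k2D_{a-1}(F_{0,m})\notag\\
&\quad+2\sum_{i=1}^{\lfloor a/2\rfloor}\binom{a-1}{2i-1}
\bigl(m^{2i}-(m+1)^{2i}\bigr)G_{2i}\,D_{a-2i}(F_{0,m}),\label{eq:rec1}\\
D_a(F_{j,m})&=-\frac{jk}2D_{a-1}(F_{j,m})\notag\\
&\quad+2\sum_{i=1}^{\lfloor a/2\rfloor}\sum_{r=1}^j\binom{a-1}{2i-1}
\bigl((m+r+1)^{2i}-(m-r)^{2i}\bigr)G_{2i}\,D_{a-2i}(F_{j,m}).\label{eq:rec2}
\end{align}

\subsection{The polynomials $P_{k,\ell}$}
Let $\alpha,\beta:=k/2\pm\sqrt{x+k^2/4}$. Comparing coefficients of $y^\ell$ in
$\log(1-ky-xy^2)=\log(1-\alpha y)+\log(1-\beta y)$ gives Waring's formula
$P_{k,\ell}(x)=\alpha^\ell+\beta^\ell$, which also holds for $\ell=0$. Thus
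\begin{equation}\label{eq:P}
\sum_{\ell\ge0}P_{k,\ell}(x)\frac{t^\ell}{\ell!}=2e^{kt/2}c(t),
\qquad\text{where}\quad
c(t):=\sum_{j\ge0}\Bigl(x+\frac{k^2}4\Bigr)^j\frac{t^{2j}}{(2j)!}.
\end{equation}
By \eqref{eq:Q}, $Q(x)$ is the coefficient of $s^{2m}$ in $c(s)U(s)^k$.

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem~4.4]{CDG}}]\label{thm:main}
Let $m\ge1$, $k=2m+1$, and
\[
T(x):=P_{k,2m}(x)
+\sum_{j=1}^{m-1}\sum_{a=0}^{2m}(j+1)^{2m-a}\binom{2m}a
D_a(F_{j,m})P_{k,2m-a}(x)-D_{2m}(F_{0,m}).
\]
Then
\[
T(H)\,\Sigma^{(k)}(z,q)
=(-1)^{m+1}(2m)!\,(m+1)!\,(m-1)!\;C^*(z,q)^k(q)_\infty^k .
\]
The coefficients $D_a(F_{j,m})$, $0\le j\le m-1$, are determined by the
recurrences \eqref{eq:rec1}, \eqref{eq:rec2} and the initial values
\eqref{eq:init}.
\end{theorem}

\begin{proof}
The last assertion was proved above. By Theorem~\ref{thm:closed} it remains to
check the polynomial identity
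\begin{equation}\label{eq:TQ}
T(x)=(-1)^{m+1}(2m)!\,(m+1)!\,(m-1)!\;Q(x).
\end{equation}
Put
\[
w_r(t):=(-1)^r\binom{2m}{m+r}\prod_{\nu=-m}^mU(rt+\nu t)\qquad(\abs r\le m).
\]
Since $U$ is even, $w_{-r}=w_r$, and $w_{r+1}/w_r=\rho_r$ for $0\le r<m$. So
\eqref{eq:F} reads $F_{0,m}(e^t)=-e^{kt/2}w_0/w_1$ and
$F_{j,m}(e^t)=e^{-jkt/2}w_{j+1}/w_1$ for $j\geq1$. By \eqref{eq:P} and
Leibniz's rule, $T(x)$ is the $2m$-th derivative at $t=0$ of
\begin{multline}\label{eq:diff}
2e^{kt/2}c(t)
+2\sum_{j=1}^{m-1}F_{j,m}(e^t)\,e^{(j+1)kt/2}c\bigl((j+1)t\bigr)-F_{0,m}(e^t)\\
=\frac{e^{kt/2}}{w_1(t)}\sum_{r=-m}^mw_r(t)\,c(rt)
=\frac{e^{kt/2}}{w_1(t)}\sum_{r=-m}^m(-1)^r\binom{2m}{m+r}g(rt,t),
\end{multline}
where $g(s,t):=c(s)\prod_{\nu=-m}^mU(s+\nu t)$. Now the finite difference
$\sum_r(-1)^r\binom{2m}{m+r}r^a$ equals $0$ for $0\le a<2m$, and equals
$(-1)^m(2m)!$ for $a=2m$. So, of the monomials $s^at^b$ in the Taylor series of
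$g$, only $s^{2m}$ contributes to the last sum in \eqref{eq:diff} modulo
$t^{2m+1}$. Its coefficient is $Q(x)$, because $g(s,0)=c(s)U(s)^k$. That sum is
therefore
\[
(-1)^m(2m)!\,Q(x)\,t^{2m}+O(t^{2m+1}).
\]
Since $w_1(0)=-(2m)!/\bigl((m+1)!\,(m-1)!\bigr)$, this proves \eqref{eq:TQ}.
\end{proof}

As in \cite{CDG}, let $\mathcal W_n$ denote the $\mathbb Q$-span of the
quasimodular forms $\Phi_1^a\Phi_3^b\Phi_5^c$ with $a+2b+3c\le n$.

\begin{corollary}[{\cite[Corollary~4.5]{CDG}}]\label{cor:main}
There are $f_j\in\mathcal W_j$, $1\le j\le m$, such that
\[
\Bigl(H^m+\sum_{j=1}^mf_jH^{m-j}\Bigr)\Sigma^{(k)}(z,q)
=(2m)!\,C^*(z,q)^k(q)_\infty^k .
\]
\end{corollary}

\begin{proof}
The polynomial $(2m)!\,Q(x)$ is monic, and its coefficient of $x^{m-j}$ is
\begin{equation}\label{eq:fj}
f_j=\sum_{i=0}^j\frac{(2m)!}{(2m-2i)!}\binom{m-i}{j-i}
\Bigl(\frac k2\Bigr)^{2j-2i}b_i .
\end{equation}
For $i\ge2$, the series $G_{2i}$ is a rational combination of the $G_4^bG_6^c$
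with $2b+3c=i$ (see \cite{Ram}). Hence $G_{2i}\in\mathcal W_i$ for all $i\ge1$.
Then $b_i\in\mathcal W_i$ by \eqref{eq:Uexp}, and so $f_j\in\mathcal W_j$.
\end{proof}

\subsection{Some examples}
From \eqref{eq:Uexp} we have $b_0=1$, $b_1=kG_2$ and
$b_2=\frac12k^2G_2^2+\frac1{12}kG_4$, where $G_2=\Phi_1-\frac1{24}$ and
$G_4=\Phi_3+\frac1{240}$.

\medskip\noindent\textbf{Example} $m=1$. Here
$2Q(x)=x+\frac94+3G_2=x+2+6\Phi_1$, which gives \eqref{eq:AG}.

\medskip\noindent\textbf{Example} $m=2$. Here
\begin{align*}
24Q(x)&=(x+\tfrac{25}4)^2+60G_2(x+\tfrac{25}4)+300G_2^2+10G_4\\
&=x^2+(60\Phi_1+10)x+300\Phi_1^2+10\Phi_3+350\Phi_1+24,
\end{align*}
in agreement with \cite[Section~4.7]{CDG}.

\section{Concluding remarks}\label{sec:conclusion}

Chan, Dixit and Garvan asked for explicit coefficients, and for a way to reach
Zwegers's form of the PDE, in which the coefficients are holomorphic modular
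forms. Formula \eqref{eq:fj} is the answer of \cite{BCR} to the first question,
written in the normalization of \cite{CDG}. Zwegers's form follows from the
argument of Section~\ref{sec:liouville} if the principal parts are written in a
different basis, as we now show.

After conjugation by $z^{k/2}$, Zwegers's operators are
$\mathcal H_r:=H+\frac14k^2+2k(2r-1)G_2$. Let $Z_0:=\Sigma$,
$Z_1:=\mathcal H_1\Sigma$ and
\[
Z_{j+1}:=\mathcal H_{2j+1}Z_j-\tfrac{10}3j(2j-1)k^2G_4\,Z_{j-1}\qquad(j\ge1).
\]
This is the heat operator analogue of the recurrence for the modified Serre
derivatives \cite[Section~5]{Za}, which Jin and Jo \cite{JJ} also use in
connection with Zwegers's equation. Put $p_j:=(2j)!\,t^{-2j-1}e^{kG_2t^2}$.
Ramanujan's identity $\delta_qG_2=\frac56G_4-2G_2^2$ \cite{Ram} gives
\[
\bigl(\partial_t^2+2kq\partial_q+2k(4j+1)G_2\bigr)p_j
=p_{j+1}+\tfrac53k^2G_4\,t^2p_j .
\]
Here $t^2p_0$ is holomorphic, and $t^2p_j=2j(2j-1)p_{j-1}$ for $j\ge1$. By
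\eqref{eq:local}, \eqref{eq:square} and induction, $Z_j=\mu(p_j+\hol)$ at every
pole. Lemma~\ref{lem:liouville} now yields
\[
C^*(z,q)^k(q)_\infty^k=\sum_{j=0}^m\frac{\gamma_{m-j}}{(2j)!}\,Z_j,
\qquad\text{where}\quad
\sum_{i\ge0}\gamma_it^{2i}
:=\exp\Bigl(2k\sum_{i\ge2}G_{2i}\frac{t^{2i}}{(2i)!}\Bigr).
\]
Each $\gamma_i$ is a holomorphic modular form of weight $2i$ on
$SL_2(\mathbb Z)$. If $f$ is such a form of weight $w$, then
\[
\mathcal H_r\circ f=f\,\mathcal H_{r-w}+2k(\delta_qf+2wG_2f),
\]
and the Serre derivative $\delta_qf+2wG_2f$ is such a form of weight $w+2$. By
induction $Z_j$ is a combination of the functions
$\mathcal H_{2i-1}\cdots\mathcal H_3\mathcal H_1\Sigma$, $0\le i\le j$, whose
coefficients are holomorphic modular forms of weight $2j-2i$, the top one being
$1$. This gives Zwegers's theorem. For $k=5$ we obtain
\[
\bigl(\mathcal H_3\mathcal H_1-\tfrac{220}3G_4\bigr)\Sigma^{(5)}(z,q)
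=24\,C^*(z,q)^5(q)_\infty^5,
\]
as in \cite[Section~3]{Zw}.

\end{document}
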